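\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cl}{\overline}

\title{Specialization of torsors by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a principle of Gabber, Reichstein and Scavia showed that the members of a family of $G$-torsors which generically admit reduction of structure to a group in good characteristic are parametrized by a countable union of closed sets. We give a short proof of this theorem which is the same in all characteristics. Smith normal form and a finite induction on weights take the place of Florence's theorem and of the Grothendieck--Serre conjecture for discrete valuation rings.
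\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a morphism of schemes $\pi\colon S\to S'$, and properties $\mc P$ and $\mc P'$ of points of $S$ and $S'$, respectively. In the terminology of Reichstein and Scavia~\cite{RS}, $\mc P$ \emph{descends} to $\mc P'$ if the locus of $\mc P$ is the preimage of the locus of $\mc P'$. A property satisfies the \emph{specialization condition} if it passes from any point to all points of its closure. Their paper is built around the following principle, which goes back to Gabber~\cite{gabber}.

\begin{thm}[{\cite[Theorem 1.1]{RS}}]\label{thm.gabber}
Suppose that $S'$ is countable, that $\mc P'$ satisfies the specialization condition, and that $\mc P$ descends to $\mc P'$. Then the locus of $\mc P$ is a countable union of closed subschemes of $S$.
\end{thm}

\begin{proof}
The locus is $\bigcup_x\pi^{-1}(\cl{\{x\}})$, where $x$ runs over the points satisfying $\mc P'$. Each term lies in the locus by specialization, and a point $s$ of the locus lies in the term $x=\pi(s)$.
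\end{proof}

This is the argument of~\cite{RS} with the closed sets written out. It was already essentially minimal, and we claim no real simplification of Theorem~\ref{thm.gabber} itself. The work lies in checking its hypotheses. What we simplify is the proof of the principal result on torsors, \cite[Theorem 11.2]{RS}. The applications in~\cite{RS} to symbol length and to non-crossed products depend on that proof.

An affine $k$-group $H$ is \emph{in good characteristic} if there is a finite subgroup $\Lambda\subset H(\cl k)$, of order invertible in $k$, such that $H^1(F,\Lambda)\to H^1(F,H)$ is onto for all fields $F\supset\cl k$. This is automatic in characteristic zero~\cite[Theorem 1.1]{CGR}.

\begin{thm}\label{thm.main}
Let $H\to G$ be a homomorphism of affine groups over a field $k$, with $G$ smooth and $H$ in good characteristic. Let $X\to S$ be a flat morphism of $k$-schemes of finite type with geometrically reduced fibers, and let $E\to X$ be a $G$-torsor. Then there are closed subschemes $S_1,S_2,\ldots$ of $S$ with the following property. For a geometric point $s$ of $S$, the torsor $E_s\to X_s$ generically admits reduction of structure to $H$ exactly when $s$ lies in some $S_j$.
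\end{thm}

This contains \cite[Theorem 11.2]{RS}, where $H$ is also assumed smooth and the fibers geometrically integral.

The difficult point is to pass from the fraction field $K$ of a discrete valuation ring $A$ to its residue field. In \cite[Lemma 11.4]{RS} the ring $A$ is complete, and there are two arguments. The one in characteristic zero quotes a theorem of Florence~\cite{florence}. The one in positive characteristic quotes the injectivity of $H^1(A,G)\to H^1(K,G)$ for $G^0$ reductive \cite[Lemma 3.5(b)]{RS22}. This is a form of the Grothendieck--Serre conjecture, whose connected case is usually proved by Bruhat--Tits theory; see \cite{nisnevich,guo,zidani}. Other routes to statements of this kind use residues on affine Grassmannians (Florence--Gille~\cite{FG}), torsors over $\mathbb P^1$ (Bouthier--\v{C}esnavi\v{c}ius--Scavia~\cite{BCS}), or gerbes over root stacks (Bejleri--Inchiostro--Satriano~\cite{BIS}).

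We use none of these results, and we never complete $A$. Instead, we represent $G$-torsors by vectors in a representation of $\GL_n$. By Smith normal form, two torsors over $A$ which agree over $K$ are represented by vectors whose weight components satisfy $y_i=t^ix_i$, where $t$ is a uniformizer. Modulo $t$, the vector $x$ has only weights $\geqslant0$, the vector $y$ has only weights $\leqslant0$, and their components of weight $0$ agree. The other components can then be removed one at a time by unipotent matrices.

The closest earlier argument is the proof of the Cartan decomposition by Alper, Halpern-Leistner and Heinloth~\cite{AHH}, and the geometric idea behind Section~\ref{sect.dvr} is theirs. They use the affineness of $\GL_n/G$ to extend a torsor across the origin of the stack $[\Spec(A[u,v]/(uv-t))/\mathbb G_m]$. They then compare fibers along an axis by deformation theory and Tannaka duality. Our contribution is to replace both steps by the computation just described and to apply it to Theorem~\ref{thm.main}. Statements like Lemma~\ref{lem.limit} are known in invariant theory, starting with work of Kraft and Kuttler; see \cite[Theorems 3.1 and 3.3]{BMRT} and~\cite{BHMR}. From~\cite{RS} we keep the outer steps: the passage to $\Lambda$ and to the reductive quotient of $G$, the extraction of a root of $t$, rigidity, and the choice of $A$. All of them are proved below.

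Section~\ref{sect.notation} lists the classical facts we need, and Section~\ref{sect.dvr} contains the computation. We apply it to reduction of structure in Section~\ref{sect.finite} and to families in Section~\ref{sect.families}. The logical dependencies are as follows.
\[
\xymatrix{
 & & \text{Theorem \ref{thm.gabber}} \ar@{=>}[d] \\
\text{Proposition \ref{prop.dvr}} \ar@{=>}[r] &
\text{Proposition \ref{prop.finite}} \ar@{=>}[r] &
\text{Theorem \ref{thm.main}}
}
\]

\section{Notational conventions}\label{sect.notation}

A $k$-group is a group scheme of finite type over the field $k$. Torsors are right torsors for the fppf topology. Given $H\to G$, we say that a $G$-torsor \emph{reduces to $H$} if it is isomorphic to $T\times^HG$ for some $H$-torsor $T$. A torsor over a reduced scheme of finite type over a field reduces to $H$ \emph{generically} if it does so at every generic point, or equivalently over a dense open subscheme. Closed subsets carry their reduced scheme structure and may be empty.

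The letter $A$ denotes a discrete valuation ring with uniformizer $t$, fraction field $K$ and residue field $\kappa$. Apart from spreading out and the basic formalism of Galois cohomology, we use the following classical facts.

\begin{itemize}
\item[(F1)] Let $k$ be algebraically closed, and let $G\subset\GL_n$ be a smooth closed subgroup with $G^0$ reductive. Then $\GL_n/G$ is affine~\cite{richardson}. Hence it embeds equivariantly as a closed subvariety of a finite-dimensional representation of $\GL_n$ \cite[Proposition 1.12]{borel}.

\item[(F2)] (Smith normal form.) Every element of $\GL_n(K)$ can be written as $g_1\lambda(t)g_2$, where $g_1,g_2\in\GL_n(A)$ and $\lambda(a)=\operatorname{diag}(a^{d_1},\dots,a^{d_n})$ for some integers $d_i$.

\item[(F3)] (Abhyankar's lemma \cite[Tag 0BRM]{stacks}.) Let $m$ be a positive integer invertible in $A$, and let $L/K$ be a Galois extension of degree dividing $m$. Then the integral closure of $A[t^{1/m}]$ in $L\otimes_KK(t^{1/m})$ is finite \'etale over $A[t^{1/m}]$.

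\item[(F4)] Let $D$ be a noetherian local domain which is not a field, and let $L$ be a finite extension of its fraction field. Then $D$ is dominated by a discrete valuation ring with fraction field $L$ \cite[Tag 00PH]{stacks}.
\end{itemize}

\section{Torsors over discrete valuation rings}\label{sect.dvr}

In this section $k$ is algebraically closed, and $G$ is a smooth affine $k$-group with $G^0$ reductive.

\begin{prop}\label{prop.dvr}
Let $A$ be a discrete valuation ring containing $k$. If two $G$-torsors over $A$ are isomorphic over $K$, then they are isomorphic over $\kappa$.
\end{prop}

Embed $G$ in $\GL_n$, and use (F1) to view $Y=\GL_n/G$ as a closed subvariety of a representation $V$. For a local $k$-algebra $B$, pulling back the $G$-torsor $\GL_n\to Y$ gives a bijection
\begin{equation}\label{e.orbits}
\GL_n(B)\backslash Y(B)\xrightarrow{\ \sim\ }H^1(B,G).
\end{equation}
Indeed, $\GL_n$-torsors over $B$ are trivial, so every $G$-torsor $E$ over $B$ has a $G$-equivariant map $\phi\colon E\to\GL_n$. This exhibits $E$ as the pullback along a point of $Y(B)$. If $\phi'$ is another such map, then $\phi'\phi^{-1}$ is $G$-invariant, and so belongs to $\GL_n(B)$.

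A cocharacter $\lambda\colon\mathbb G_m\to\GL_n$ defines a grading $V=\bigoplus_iV_i$, with $\lambda(a)$ acting on $V_i$ by $a^i$. We write $y_i$ for the component of weight $i$ of a vector $y$. The proposition rests on one lemma.

\begin{lemma}\label{lem.limit}
Let $F\supset k$ be a field, and let $y\in Y(F)$ satisfy $y_i=0$ for all $i<0$. Then $y_0\in\GL_n(F)\cdot y$.
\end{lemma}

\begin{proof}
Since $Y$ is closed in $V$, the curve $c(a)=\lambda(a)y=\sum_{i\geqslant0}a^iy_i$ maps all of $\mathbb A^1_F$ to $Y_F$. In particular, $y_0\in Y(F)$. If $y\neq y_0$, let $r>0$ be minimal with $y_r\neq0$, so that
\[
c(a)\equiv y_0+a^ry_r \pmod{a^{r+1}}.
\]
For any polynomial $f$ vanishing on $Y$, the coefficient of $a^r$ in $f(c(a))=0$ is $df_{y_0}(y_r)$. Thus $y_r$ is tangent to $Y_F$ at $y_0$.

The orbit map $\GL_{n,F}\to Y_F$ of $y_0$ is smooth, because over $\cl F$ it is a translate of the quotient map by the smooth group $G$. Hence $y_r=\xi\cdot y_0$ for some $\xi\in\mathfrak{gl}_n(F)$, where the dot denotes the Lie algebra action. As $y_0$ has weight $0$ and $y_r$ has weight $r$, we may replace $\xi$ by its component of weight $r$. Then $\lambda(a)\xi\lambda(a)^{-1}=a^r\xi$. The matrix $\xi$ raises weights in $F^n$, so it is nilpotent and $u=1-\xi$ lies in $\GL_n(F)$. Since $a^r$ has square zero modulo $a^{r+1}$, we get
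\[
\lambda(a)uy=(1-a^r\xi)\,c(a)\equiv y_0+a^r(y_r-\xi\cdot y_0)=y_0\pmod{a^{r+1}}.
\]
In other words, $uy$ is the sum of $y_0$ and of terms of weight $>r$. Replace $y$ by $uy$ and repeat. As $V$ has finitely many weights, we reach $y_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.dvr}]
By \eqref{e.orbits}, the two torsors come from points $x,y\in Y(A)$ with $y=gx$ for some $g\in\GL_n(K)$. Write $g=g_1\lambda(t)g_2$ as in (F2). Replacing $x$ by $g_2x$ and $y$ by $g_1^{-1}y$, we may assume that $y=\lambda(t)x$, that is,
\[
y_i=t^ix_i\qquad\text{for all } i\in\mathbb Z.
\]
Both $x_i$ and $y_i$ lie in $V_i\otimes_kA$. So the reductions $\cl x,\cl y\in Y(\kappa)$ satisfy
\[
\cl x_i=0\ \ (i<0),\qquad \cl y_i=0\ \ (i>0),\qquad \cl x_0=\cl y_0.
\]
Apply Lemma~\ref{lem.limit} to $\cl x$ and $\lambda$, and then to $\cl y$ and $\lambda^{-1}$. It shows that $\cl x$ and $\cl y$ both lie in the $\GL_n(\kappa)$-orbit of $\cl x_0$. By \eqref{e.orbits}, they define isomorphic torsors.
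\end{proof}

\section{Torsors: reduction of structure to finite groups}\label{sect.finite}

The field $k$ is still algebraically closed, but $G$ is now any smooth affine $k$-group. We fix a finite group $\Lambda$ whose order $m$ is invertible in $k$, and a homomorphism $\Lambda\to G$.

\begin{prop}\label{prop.finite}
Let $A$ be a discrete valuation ring containing $k$, and let $E$ be a $G$-torsor over $A$. If $E_K$ reduces to $\Lambda$, then $E_\kappa$ reduces to $\Lambda$.
\end{prop}

We first check that the unipotent radical $U$ of $G^0$ plays no role.

\begin{lemma}\label{lem.unipotent}
Let $E$ be a $G$-torsor over a field $F\supset k$. If the $G/U$-torsor $E/U$ reduces to $\Lambda$, then so does $E$.
\end{lemma}

\begin{proof}
Let $T$ be a $\Lambda$-torsor inducing $E/U$. Then $E$ and $T\times^\Lambda G$ lie in the same fiber of $H^1(F,G)\to H^1(F,G/U)$. This fiber is a quotient of $H^1(F,{}_TU)$, where ${}_TU$ is the twist of $U$ by $T$; see \cite[I.5.5]{serre}. So it suffices to show that $H^1(F,{}_TW)=0$ for each successive quotient $W$ of the derived series of $U$.

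The commutative $k$-group $W$ is an iterated extension of copies of $\mathbb G_a$. Hence multiplication by $m$ is an automorphism of $W$, and $H^1(F',W)=0$ for every field $F'\supset k$. Choose a Galois extension $F'/F$ of degree dividing $m$ which splits $T$. By restriction and corestriction, $m$ kills $H^1(F,{}_TW)$. Since $m$ also acts invertibly on this group, it is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.finite}]
By Lemma~\ref{lem.unipotent} with $F=\kappa$, we may replace $G$ by $G/U$ and $E$ by $E/U$. Thus $G^0$ is reductive.

Let $T$ be a $\Lambda$-torsor over $K$ inducing $E_K$. Its connected components are spectra of Galois extensions of $K$ of degree dividing $m$. The ring $A'=A[t^{1/m}]$ is a discrete valuation ring with the same residue field $\kappa$; call its fraction field $K'$. By (F3), the normalization $\mc T$ of $\Spec(A')$ in $T_{K'}$ is finite \'etale over $A'$. It is a $\Lambda$-torsor, because $\mc T\times\Lambda\to\mc T\times_{A'}\mc T$ is a map of finite \'etale $A'$-schemes which is an isomorphism over $K'$.

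The $G$-torsors $E_{A'}$ and $\mc T\times^\Lambda G$ are isomorphic over $K'$. Proposition~\ref{prop.dvr} now gives $E_\kappa\simeq\mc T_\kappa\times^\Lambda G$.
\end{proof}

\section{Torsors: reduction of structure in families}\label{sect.families}

It remains to verify the hypotheses of Theorem~\ref{thm.gabber}. We begin with the standard rigidity argument; compare \cite[Lemma 11.3]{RS}.

\begin{lemma}\label{lem.rigidity}
Let $H\to G$ be a homomorphism of affine $k$-groups, and let $\Omega\subset\Omega'$ be algebraically closed fields containing $k$. Let $E$ be a $G$-torsor over a reduced $\Omega$-scheme $Z$ of finite type. Then $E$ generically reduces to $H$ if and only if $E_{\Omega'}$ does.
\end{lemma}

\begin{proof}
One direction is base change. For the other, we treat the irreducible components separately, and so assume that $Z=\Spec(C)$ is integral. A reduction over $\Omega'(Z)$ is defined over $(C\otimes_\Omega B)[1/f]$ for some finitely generated $\Omega$-subalgebra $B\subset\Omega'$ and some nonzero $f\in C\otimes_\Omega B$. Expand $f$ in an $\Omega$-basis of $C$. By the Nullstellensatz, some $\Omega$-algebra map $B\to\Omega$ is nonzero on one of the coefficients. It induces a $C$-algebra map $(C\otimes_\Omega B)[1/f]\to\Omega(Z)$, and hence a reduction over $\Omega(Z)$.
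\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Say that $s\in S$ has property $\mc P$ if the fiber of $E\to X$ at a geometric point over $s$ generically reduces to $H$. By Lemma~\ref{lem.rigidity}, the choice of geometric point does not matter. We must show that the locus of $\mc P$ is a countable union of closed sets.

\smallskip
\textbf{Step 1: Descent.} The map $S_{\cl k}\to S$ is closed, and it maps the locus in $S_{\cl k}$ onto the locus in $S$. So we may assume that $k$ is algebraically closed. Let $\Lambda\subset H(k)$ be as in the definition of good characteristic. Over a field containing $k$, a $G$-torsor reduces to $H$ if and only if it reduces to $\Lambda$. So we may assume that $H=\Lambda$.

The homomorphism $\Lambda\to G$ and the family $E\to X\to S$ are defined over a countable algebraically closed subfield $k'\subset k$. The models over $k'$ satisfy the hypotheses of the theorem, since these can be checked after a field extension. The model $S'$ of $S$ is countable, and $\mc P$ descends along $S\to S'$ to the analogous property $\mc P'$. By Theorem~\ref{thm.gabber}, it suffices to prove the specialization condition for $\mc P'$. We drop the primes from the notation.

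\smallskip
\textbf{Step 2: Specialization.} Suppose that $s$ has property $\mc P$, and let $s_0\neq s$ be a point of $\cl{\{s\}}$. By spreading out, $E_L\to X_L$ generically reduces to $\Lambda$ for some finite extension $L$ of $k(s)$. Apply (F4) to the local ring of $\cl{\{s\}}$ at $s_0$. We obtain a discrete valuation ring $R$ with fraction field $L$, and a map $\Spec(R)\to S$ which extends $\Spec(L)\to S$ and sends the closed point to $s_0$. Let $t$ be a uniformizer of $R$.

Let $\eta$ be any generic point of the special fiber of $X_R$, and put $A=\mc O_{X_R,\eta}$. As this fiber is reduced, $A/tA$ is the field $k(\eta)$. By flatness, $t$ is not a zero-divisor in $A$. Hence the noetherian local ring $A$ is a discrete valuation ring. Its fraction field $K=A[1/t]$ is a local ring of $X_L$, necessarily at a generic point. Therefore $E_K$ reduces to $\Lambda$, and by Proposition~\ref{prop.finite} so does $E_{k(\eta)}$. This holds for every $\eta$, so $s_0$ has property $\mc P$.
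\end{proof}

\begin{rmk}
Theorem~\ref{thm.main} fails if non-reduced fibers are allowed. In characteristic $\neq2$, take $S=\Spec k[t]$ and $X=\Spec k[t,x^{\pm1},y]/(y^2-t^2x)$. Let $H=1$, and let $E$ be the $\mu_2$-torsor $z^2=x$. For $t\neq0$ this torsor is split by $z=y/t$. For $t=0$ it is not split over the residue field $k(x)$ of the generic point. The locus is $\mathbb A^1\setminus\{0\}$, which is not stable under specialization.
\end{rmk}

\begin{rmk}
When $S$ is noetherian, Theorem~\ref{thm.gabber} holds with the specialization condition imposed only on $\mc P$. Indeed, the locus of $\mc P$ is a countable union of fibers of $\pi$, and each fiber has finitely many generic points. The locus is the union of the closures of these points. This makes the lifting of specializations along $\pi$ unnecessary in the proof of \cite[Theorem 4.4]{RS}, the version of Theorem~\ref{thm.gabber} for morphisms of stacks.
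\end{rmk}

\end{document}
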